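\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}\quad}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\per}{\|\partial\Gamma\|}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{\bf Reflection on arbitrary closed convex sets for differentiable measures and strong solutions of the reflected stochastic quantization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the diffusion associated with a differentiable measure $\mu$ and reflected on a closed convex set $\Gamma$ with $\mu(\Gamma)>0$. The set may have empty interior and infinite perimeter. For every such set we prove that the reflected $P(\phi)_2$ stochastic quantization equation in finite volume has a probabilistically strong solution. This solution is pathwise unique among energy solutions and is the limit of the penalized equations. In infinite volume we obtain a martingale solution for every $\Gamma$. Under the local $L^p$ estimate for $\mu$, it is strong and pathwise unique if $\Gamma$ has an interior point or depends only on the field in a bounded region.
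\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 31C25, 60H07, 26A45, 81S20}

\noindent{\footnotesize{\bf Keywords}: Dirichlet forms, reflection, convex sets, BV functions, Wiener chaos, strong solutions, stochastic quantization}

\section{Introduction}

Reflection problems in infinite dimensions have been tied to functions of bounded variation (BV) since the work of Fukushima [Fu00] and of Fukushima and Hino [FH01]. R\"ockner, R.~Zhu and X.~Zhu allowed the derivative of a BV function to take values in the large space of a Gelfand triple, first for Gaussian measures [RZZ12] and then for differentiable measures [RZZ15]. The main application in [RZZ15] concerns the inclusion
\[
dX+\tfrac12\big(AX+\wick{P'(X)}\big)dt+N_\Gamma(X)\,dt\ni dW \tag{1.1}
\]
on a rectangle or on $\R^2$. Here $A=1-\Delta$, $W$ is a cylindrical Wiener process on $L^2$, and $N_\Gamma$ is the normal cone of a convex set $\Gamma$ of distributions. They construct a martingale solution when $\Gamma$ is regular, that is, a sublevel set of a nondegenerate function with two Sobolev derivatives in $L^{12}$. They do not obtain uniqueness or strong solutions for (1.1).

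In this paper $\Gamma$ is any closed convex set of positive measure. We prove the following.

\begin{itemize}
\item[(a)] For a general differentiable measure, the reflection problem on $\Gamma$ has a martingale solution. It is unique in law among energy solutions, in the sense of Definition 2.5 (Theorem 2.3 and Proposition 2.6). This applies to (1.1) in finite and in infinite volume.
\item[(b)] In finite volume, for \emph{every} such $\Gamma$, the solution of (1.1) is strong, it is pathwise unique among energy solutions, and the penalized solutions converge to it in probability (Theorem 4.1.1). This is our main result.
\item[(c)] In infinite volume, (b) holds for every $\Gamma$ that depends only on the field in a bounded region (Theorem 4.2.1).
\item[(d)] In both cases, if $\Gamma$ has an interior point, the solution is strong, and it is unique path by path for the classical formulation of the Skorohod problem (Theorems 4.1.2 and 4.2.2). This covers the closed half-spaces and the balls treated in [RZZ15].
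\end{itemize}

In infinite volume, (c) and (d) use the local $L^p$ estimate (4.2) for the $P(\phi)_2$ measure. One case remains open: in infinite volume, for a set that neither is local nor has an interior point, we prove only (a).

Strong solutions of reflection problems with cylindrical noise were known for pointwise constraints in one space dimension [NP92], and for regular convex sets in a Hilbert space with Gaussian or monotone drift [RZZ12], [RZZ15, Section 4.3], [RT15]. See also [BDT09] for the Kolmogorov operator, [GR26] for Skorohod decompositions of stochastic heat equations, and [LLZ26] for locally monotone equations whose reflection term has bounded variation in the Hilbert space. For a general log-concave measure a Markov process is constructed in [ASZ09], with a correction in [AGSS26]. To our knowledge, strong solvability on a general closed convex set is new even for the Ornstein--Uhlenbeck process (Theorem 4.3.1). For (1.1) without reflection we refer to [AR91], [DD03], [MW17] and [RZZ17].

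The usual uniqueness proof pairs the difference of two solutions with the reflection term. A convex set can have infinite perimeter [CLMN12], and then this pairing is not available. We use instead the chaos expansion of Veretennikov and Krylov [VK76], in the Dirichlet form setting of Le Jan and Raimond [LJR02]. The solution is strong exactly when this expansion loses no mass. We show that each chaos kernel is stable under penalization, by an argument of Mosco type (cf.\ [Ko06]). A bound on Malliavin derivatives, which does not depend on the convex penalty, then prevents mass from escaping to high orders. Uniform Malliavin bounds were used to construct strong solutions in [MP10]. For the Wick polynomial we adapt Nelson's splitting argument (see [S74]) and the energy estimates of [MW17]. In infinite volume we add time-dependent weights, as in [HL15].

The plan is the following. Section 2 constructs the reflected process and defines energy solutions. Section 3 gives a criterion for strong well-posedness. Section 4 applies it to the examples. The Appendix proves the estimate for the Wick polynomial. Theorem numbers of [RZZ15] refer to its arXiv version.

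\section{The Dirichlet form and the reflected process on a convex set}

Let $E$ be a separable Banach space and $(H,|\cdot|)$ a separable Hilbert space, with dense and continuous embeddings $E^*\subset H\subset E$. Every pairing that extends the scalar product of $H$ is written $\la\cdot,\cdot\ra$. Let $\cF C_b^1$ consist of the functions $f(\la l_1,\cdot\ra,\dots,\la l_m,\cdot\ra)$ with $l_i\in E^*$ and $f\in C_b^1(\R^m)$. We write $D$ for the gradient along $H$ and $\partial_hg=\la Dg,h\ra$. A measure $\mu$ is (Fomin) differentiable along $h$, with logarithmic derivative $\beta_h\in L^1(\mu)$, if $\int\partial_hg\,d\mu=-\int g\beta_h\,d\mu$ for all $g\in\cF C_b^1$.

\st{Hypothesis 2.1} $\mu$ is a probability measure on $E$, and $\{e_j\}\subset E^*$ is an orthonormal basis of $H$ whose linear span $H_0$ is norm dense in $E^*$. The measure $\mu$ is differentiable along each $e_j$, and both $\beta_j:=\beta_{e_j}$ and the coordinate $z_j:=\la e_j,z\ra$ belong to $L^2(\mu)$.

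\medskip
Choose $c_j\ge1$ with $\sum_jc_j^{-2}\|\beta_j\|_2^2<\infty$, and let $H_1\subset H$ be the Hilbert space with orthonormal basis $\{e_j/c_j\}$. Then $\mu$ is differentiable along every $h\in H_1$, and $h\mapsto\beta_h\in L^2(\mu)$ is continuous. So [RZZ15, Hypothesis 2.2] holds with eigenvalues $c_j^{-2}$.

From now on $\Gamma\subset E$ is closed and convex, $\mu(\Gamma)>0$, and $\nu:=I_\Gamma\mu$. For $z\in\Gamma$ put
\[
N_\Gamma(z):=\{\xi\in H_1^*:\ \la h,\xi\ra\le0\text{ for all }h\in H_0\text{ with }z+h\in\Gamma\}.
\]
The next proof uses one-dimensional sections, a familiar tool for convex domains (cf.\ [BPS14]).

\st{Theorem 2.2} There are a finite measure $\per$ on $\Gamma$ and a Borel map $\sigma:\Gamma\to H_1^*$ such that $\|\sigma\|_{H_1^*}=1$ $\per$-a.e., $-\sigma(z)\in N_\Gamma(z)$ for all $z\in\Gamma$, and
\[
\int_\Gamma(\partial_hg+\beta_hg)\,d\mu=-\int g\,\la h,\sigma\ra\,d\per,\qquad h\in H_1,\ g\in\cF C_b^1. \tag{2.1}
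\]
In particular, $I_\Gamma\in BV(H,H_1)$ in the sense of [RZZ15, Definition 3.1].

\pf Fix $h\in H_0\setminus\{0\}$ and disintegrate $\mu$ along the lines $y+\R h$, with quotient measure $\pi$. By [Bo10, Section 3.5], the conditional measures have absolutely continuous densities $\rho_y$, and $\iint|\rho_y'(t)|\,dt\,\pi(dy)=\|\beta_h\|_1$. Let $a_y,b_y$ be the endpoints of the interval $\{t:y+th\in\Gamma\}$, and set $\rho_y(\pm\infty)=0$. Integration by parts on each line shows that the left side of (2.1) equals $-\int g\,dm_h$, where
\[
m_h:=\int_{\{a_y<b_y\}}\big(\rho_y(a_y)\delta_{y+a_yh}-\rho_y(b_y)\delta_{y+b_yh}\big)\,\pi(dy). \tag{2.2}
\]
Thus $m_h$ is linear in $h$. Since $\rho_y(a_y)+\rho_y(b_y)\le\int|\rho_y'|$, we have $|m_h|(E)\le\|\beta_h\|_1$.

Write $m_{e_j/c_j}=v_j\gamma$ for a single finite measure $\gamma$ on $\Gamma$. Apply the last bound to $h=\sum_{j\le n}\xi_je_j/c_j$, where the $\xi_j$ are independent standard Gaussians, and take expectations. This gives
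\[
\int\Big(\sum_{j\le n}v_j^2\Big)^{1/2}d\gamma\le C\Big(\sum_jc_j^{-2}\|\beta_j\|_2^2\Big)^{1/2}.
\]
Put $|v|=(\sum_jv_j^2)^{1/2}$, $\per:=|v|\gamma$ and $\sigma:=|v|^{-1}\sum_jv_jc_je_j$. Then (2.1) holds for $h\in H_0$, and by continuity for $h\in H_1$.

It remains to prove that $\sigma$ is an inward normal. The negative part of (2.2) is carried by points $z$ with $z+h\notin\Gamma$. Hence, for $\per$-a.e.\ $z$, we have $\la h,\sigma(z)\ra\ge0$ for all $h\in H_0$ with rational coordinates and $z+h\in\Gamma$. Fix $n$, let $V$ be the span of $e_1,\dots,e_n$, and put $K_z=\{h\in V:z+h\in\Gamma\}$. If $K_z$ has nonempty interior in $V$, its rational points are dense in it, so the inequality holds on all of $K_z$.

The set $S$ of the remaining $z\in E$ is Borel and invariant under translation by $V$. The conditional measures of $\mu$ on the translates of $V$ are absolutely continuous, so $\mu(\Gamma\cap S)=0$. Thus, for $h\in V$, the density $\rho_y$ vanishes on $(a_y,b_y)$ for almost every line contained in $S$. By (2.2), $|m_h|(S)=0$. Hence $\sigma$ annihilates $V$ a.e.\ on $S$. Finally we redefine $\sigma$ to be $0$ on the exceptional null set.\epf

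\st{Theorem 2.3} The form $\cE(f,g)=\frac12\int\la Df,Dg\ra\,d\nu$ on $\cF C_b^1$ is closable in $L^2(\nu)$. Its closure $(\cE,\cF)$ is associated with a conservative diffusion $(X,\PP_z)$ in $\Gamma$. Under $\PP_\nu$, and under $\PP_z$ for $\nu$-a.e.\ $z$, there is a cylindrical Wiener process $W$ such that
\[
\la l,X_t-X_0\ra=\la l,W_t\ra+\frac12\int_0^t\beta_l(X_s)\,ds+\la l,\eta_t\ra,\qquad l\in H_0. \tag{2.3}
\]
Here $\eta_t=\frac12\int_0^t\sigma(X_s)\,dL_s$, and $L$ is the positive continuous additive functional with Revuz measure $\per$.

\pf The conditional densities $I_{[a_y,b_y]}\rho_y$ of $\nu$ along $e_j$ vanish a.e.\ outside the open set on which they are locally bounded away from zero. So the form is closable by [AR90, Theorem 3.2]. For a weight in $BV(H,H_1)$ with closable form, [RZZ15, Theorems 2.3 and 3.4] give the diffusion and the decomposition (2.3) under $\PP_\nu$, with $\la e_k,W\ra$ the martingale part of $z_k(X)$. Theorem 2.2 allows us to apply them to $I_\Gamma$. Conditioning on $X_0$ gives the statement under $\PP_z$.\epf

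We use probabilistic language also for finite measures such as $\PP_\nu$. When $\Gamma$ has an interior point, (2.3) is a Skorohod problem in the classical sense.

\st{Lemma 2.4} Suppose that $\Gamma$ has an interior point. Then almost surely $\eta$ is continuous and locally of bounded variation in $E^*$, and
\[
\int_0^t\la d\eta_s,Y_s-X_s\ra\ge0\quad\text{for all $t$ and all continuous $\Gamma$-valued paths }Y. \tag{2.4}
\]

\pf Let $\Gamma$ contain the closed ball with centre $z^*$ and radius $2r$, and let $K\subset\Gamma$ be compact. Since $H_0$ is dense in $E$, there are finitely many $h_i\in H_0$ such that each $z\in K$ satisfies $\|z+h_i-z^*\|_E<r$ for some $i$. If $\xi\in N_\Gamma(z)$, $h\in H_0$ and $\|h\|_E\le r$, then $\la h_i+h,\xi\ra\le0$. So $\xi\in E^*$ and
\[
\|\xi\|_{E^*}\le r^{-1}\max_i\|h_i\|_{H_1}\|\xi\|_{H_1^*}.
\]
By density, $\la\xi,y-z\ra\le0$ for $y$ in the interior of $\Gamma$, and hence for all $y\in\Gamma$. Now take $K=X([0,t])$ and $\xi=-\sigma(X_s)$.\epf

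Let $\cL$ and $T_t$ be the generator and the semigroup of $(\cE,\cF)$. We give $\cF$ the norm $\cE_1^{1/2}$, so that $\cF\subset L^2(\nu)\subset\cF^*$ and $\cL:\cF\to\cF^*$ is bounded. By the spectral theorem,
\[
\int_0^t\|DT_sg\|_{L^2(\nu)}^2\,ds=\|g\|_{L^2(\nu)}^2-\|T_tg\|_{L^2(\nu)}^2. \tag{2.5}
\]

For general $\Gamma$ the reflection is a drift given by the measures $\frac12\la e_k,\sigma\ra\per$, which belong to $\cF^*$ by (2.1). We interpret such a drift by approximation, in the spirit of [BC03] and of the energy solutions of [GJ14] and [GP24]. Below, ``ucp'' means in probability, uniformly on bounded time intervals.

\st{Definition 2.5} Let $W$ be a cylindrical Wiener process on a complete filtered probability space. A continuous adapted $\Gamma$-valued process $X$ is an \emph{energy solution} if the following hold.

(i) For each $\tau$ there is $C$ such that the law of $X_t$ is at most $C\nu$ for all $t\le\tau$.

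(ii) Whenever $r_n\in L^2(\nu)$ and $r_n\to\frac12\la e_k,\sigma\ra\per$ in $\cF^*$, we have
\[
\int_0^tr_n(X_s)\,ds\longrightarrow\la e_k,X_t-X_0\ra-\la e_k,W_t\ra-\frac12\int_0^t\beta_k(X_s)\,ds\quad\text{ucp}.
\]

\st{Proposition 2.6} (i) If $u$ is a bounded probability density with respect to $\nu$, the process of Theorem 2.3 is an energy solution under $\PP_{u\nu}$.

(ii) Every energy solution satisfies, for $g\in L^2(\nu)$ and $t\le\tau$,
\[
g(X_\tau)=T_{\tau-t}g(X_t)+\int_t^\tau\la DT_{\tau-s}g(X_s),dW_s\ra. \tag{2.6}
\]
In particular, its law is determined by the law of $X_0$.

\pf The coordinate $z_k$ belongs to $\cF$. Put $b_k:=\cL z_k\in\cF^*$, so that $\la b_k,g\ra=-\frac12\int\partial_{e_k}g\,d\nu$. By (2.1), $b_k$ acts on $\cF C_b^1$ as the finite measure $\frac12\beta_k\nu+\frac12\la e_k,\sigma\ra\per$.

(i) Condition (i) of the definition follows from the invariance of $\nu$. For $f\in\cF$ let $N^{[f]}$ be the zero energy part of $f(X)$. The Lyons--Zheng decomposition [FOT11, Section 5.7] and Doob's inequality give $\EE_\nu\sup_{t\le\tau}|N_t^{[f]}|^2\le C\tau\cE(f,f)$. Hence
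\[
I_t(b):=\int_0^tf(X_s)\,ds-N_t^{[f]},\qquad f=(1-\cL)^{-1}b,
\]
is ucp continuous in $b\in\cF^*$. For $b\in L^2(\nu)$ it equals $\int_0^tb(X_s)\,ds$. For $b=b_k$ we have $f=(1-\cL)^{-1}z_k-z_k$, which gives $I(b_k)=N^{[z_k]}$. This is condition (ii).

(ii) Let $X$ be any energy solution, and put $I_t(b)=\int_0^tb(X_s)\,ds$ for $b\in L^2(\nu)$. We may add to $r_n$ any sequence in $L^2(\nu)$ that tends to $0$ in $\cF^*$. So $I$ extends to a ucp continuous linear map on $\cF^*$, and
\[
\la e_k,X_t-X_0\ra=\la e_k,W_t\ra+I_t(b_k).
\]
Approximation by truncated cylinder functions gives $|\la b_k,g\ra|\le C_k\|g\|_{L^\infty(\nu)}$ for bounded $g\in\cF$. The resolvent is symmetric and Markovian, so $b_k^\alpha:=\alpha(\alpha-\cL)^{-1}b_k\in L^2(\nu)$ satisfies $\|b_k^\alpha\|_{L^1(\nu)}\le C_k$. Also $b_k^\alpha\to b_k$ in $\cF^*$ as $\alpha\to\infty$. Thus $I(b_k^\alpha)\to I(b_k)$ ucp with uniformly bounded expected variations, and $I(b_k)$ has locally finite variation.

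Let $f$ be a $C_b^\infty$ function of finitely many coordinates $z_k$. Multiplication by $\partial_{e_k}f$ is bounded on $\cF$, hence on $\cF^*$. Since $\partial_{e_k}f(X)$ is continuous,
\[
\int_0^t\partial_{e_k}f(X_s)\,dI_s(b_k)=\lim_{\alpha\to\infty}I_t(b_k^\alpha\,\partial_{e_k}f)=I_t(b_k\,\partial_{e_k}f).
\]
The product rule gives $\sum_k(b_k\,\partial_{e_k}f+\frac12\partial_{e_k}^2f)=\cL f$ in $\cF^*$. So It\^o's formula reads
\[
f(X_t)-f(X_0)=\int_0^t\la Df(X_s),dW_s\ra+I_t(\cL f).
\]
These $f$ are dense in $\cF$ because $H_0$ is dense in $E^*$. Hence the formula holds for all $f\in\cF$. For $f\in D(\cL)$ its last term is $\int_0^t\cL f(X_s)\,ds$.

Now let $g\in D(\cL^2)$ and $f_s=T_{\tau-s}g$. Apply the formula to $f_{t_{i+1}}$ on each interval $[t_i,t_{i+1}]$ of a partition of $[t,\tau]$. Then $g(X_\tau)-f_t(X_t)$ is a sum of stochastic integrals plus
\[
\sum_i\int_{t_i}^{t_{i+1}}\big(\cL f_{t_{i+1}}(X_s)-\cL f_s(X_{t_i})\big)\,ds.
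\]
By Definition 2.5(i) and path continuity, $(s,s')\mapsto\cL f_{s'}(X_s)$ is continuous in mean square. So this sum vanishes as the mesh tends to $0$, and we obtain (2.6). By (2.5) it extends to all $g\in L^2(\nu)$. It shows that $X$ is a Markov process with semigroup $T_t$.\epf

\section{Wiener chaos and strong solutions}

We regard $W$ as the sequence of Brownian motions $\la e_k,W\ra$ and denote its law by $\mathbf W$.

\st{Definition 3.1} The reflection problem on $\Gamma$ is \emph{strongly well posed} if there is a measurable map $(z,W)\mapsto\Phi(z,W)\in C([0,\infty);E)$ with the following properties.

(i) For $\nu$-a.e.\ $z$, the solution of (2.3) under $\PP_z$ equals $\Phi(z,W)$ and is adapted to the completed filtration of $W$.

(ii) Take any complete filtered probability space with a cylindrical Wiener process $W$ and an initial value $\xi$ whose law is at most $C\nu$ for some $C$. Then $\Phi(\xi,W)$ is an energy solution, and every energy solution starting from $\xi$ is indistinguishable from it.

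\medskip
Fix $\tau>0$ and $g\in L^2(\nu)$. On $\Delta_k=\{0<t_1<\dots<t_k<\tau\}$ define the $H^{\otimes k}$-valued kernels
\[
\widetilde K_kg=DT_{t_2-t_1}\cdots DT_{t_k-t_{k-1}}DT_{\tau-t_k}g,\qquad K_kg=T_{t_1}\widetilde K_kg,
\]
and let $K_0g=T_\tau g$. Put
\[
J_kg(z,W)=\int_{\Delta_k}K_kg(z)\,dW_{t_1}\cdots dW_{t_k},\qquad a_k(g)=\int_{\Delta_k}\|K_kg\|_{L^2(\nu)}^2\,dt.
\]
The following is the criterion of [VK76] and [LJR02], adapted to our setting.

\st{Lemma 3.2} We always have $\sum_ka_k(g)\le\|g\|_{L^2(\nu)}^2$. The following are equivalent.

(a) Equality holds for all $g$ and $\tau$.

(b) Under $\PP_\nu$, the process $X$ is a measurable function of $(X_0,W)$.

(c) The reflection problem on $\Gamma$ is strongly well posed.

\noindent In this case $g(\Phi_\tau)=\sum_kJ_kg$ is the chaos expansion in $L^2(\nu\otimes\mathbf W)$.

\pf Let $X$ be an energy solution. Iterating (2.6) gives
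\[
g(X_\tau)=\sum_{k<m}J_kg(X_0,W)+R_m,\qquad R_m=\int_{\Delta_m}\widetilde K_mg(X_{t_1})\,dW_{t_1}\cdots dW_{t_m}.
\]
Iterating (2.5) gives
\[
\int_{\Delta_m}\|\widetilde K_mg\|_{L^2(\nu)}^2\,dt=\|g\|_{L^2(\nu)}^2-\sum_{k<m}a_k(g).
\]
This proves the inequality. By Definition 2.5(i), $\EE R_m^2$ is at most $C$ times this quantity.

Assume (a). Then $g(X_\tau)=\sum_kJ_kg(X_0,W)$ for every energy solution. Take rational $\tau$ and countably many bounded $g$ separating points. Under $\PP_\nu$ we obtain $X=\Phi(X_0,W)$ with $\Phi$ adapted. For any other energy solution the law of $(X_0,W)$ is at most $C\nu\otimes\mathbf W$, so the same formula holds with the same $\Phi$. Finally, $(\Phi(\xi,W),W)$ has the law of $(X,W)$ in Proposition 2.6(i), so $\Phi(\xi,W)$ is an energy solution. This proves (c).

Clearly (c) implies (b). Under $\PP_\nu$, It\^o's isometry shows that $R_m$ is orthogonal to all multiple integrals of order less than $m$ whose kernels depend only on $X_0$. So $J_kg$ is the projection of $g(X_\tau)$ on the $k$th chaos. If (b) holds, Parseval's identity gives (a).\epf

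We now penalize. Since $E$ is separable, we can write $\Gamma=\bigcap_{i\ge1}\{\la l_i,\cdot\ra\le d_i\}$ with $l_i\in E^*$. Let $\psi\ge0$ be smooth, convex and Lipschitz, with zero set $(-\infty,0]$. Put
\[
U_n(z)=n\sum_{i\le n}\psi(\la l_i,z\ra-d_i),\qquad\nu_n=e^{-U_n}\mu.
\]
Then $\nu\le\nu_n\le\mu$, $\nu_n=\nu$ on $\Gamma$, and $\nu_n(E\setminus\Gamma)\to0$. Up to normalization $\nu_n$ satisfies Hypothesis 2.1. So everything above applies with $(\nu_n,E)$ in place of $(\mu,\Gamma)$, and we mark the resulting objects by a superscript $n$. The stationary diffusion $Y^n$ solves
\[
\la l,Y_t-Y_0\ra=\la l,W_t\ra+\frac12\int_0^t\big(\beta_l(Y_s)-\la l,DU_n(Y_s)\ra\big)\,ds,\qquad l\in H_0. \tag{3.1}
\]

\st{Lemma 3.3} For $g\in L^2(\mu)$ and each $k$, we have $a_k^n(g)\to a_k(g)$, and $J_k^ng\to J_kg$ in $L^2(\nu\otimes\mathbf W)$.

\pf For $f_n\in L^2(\nu_n)$ and $f\in L^2(\nu)$, possibly with values in a Hilbert space, write $f_n\leadsto f$ if
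\[
\int_\Gamma|f_n-f|^2\,d\mu+\int_{E\setminus\Gamma}|f_n|^2\,d\nu_n\to0.
\]
Suppose first that these functions are real-valued. Let $G^n=(1-\cL^n)^{-1}$, $G=(1-\cL)^{-1}$ and $u_n=G^nf_n$. The numbers $\cE_1^n(u_n,u_n)$ are bounded. Since $\nu\le\nu_n$ and both domains are closures of $\cF C_b^1$, restriction to $\Gamma$ is a contraction from $\cF^n$ to $\cF$ that commutes with $D$. So $u_n|_\Gamma$ is bounded in $\cF$.

For $\varphi\in\cF C_b^1$ we have $\cE_1^n(u_n,\varphi)=\int f_n\varphi\,d\nu_n$. On both sides the integrals over $E\setminus\Gamma$ tend to $0$, by the Cauchy--Schwarz inequality. Hence $u_n|_\Gamma\to u:=Gf$ weakly in $\cF$. Moreover,
\[
\cE_1^n(u_n,u_n)=\int f_nu_n\,d\nu_n\to\int fu\,d\nu=\cE_1(u,u).
\]
By weak lower semicontinuity, the convergence on $\Gamma$ is strong and the contribution of $E\setminus\Gamma$ vanishes. That is, $G^nf_n\leadsto Gf$ and $DG^nf_n\leadsto DGf$.

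It follows that $\chi(G^n)f_n\leadsto\chi(G)f$ for polynomials $\chi$, and hence for all $\chi\in C[0,1]$. For $t>0$ we have $T_t=G\chi_t(G)$, where $\chi_t(r)=r^{-1}e^{t-t/r}$ and $\chi_t(0)=0$. Therefore $T_t^nf_n\leadsto T_tf$ and $DT_t^nf_n\leadsto DT_tf$. By (2.5), $\int_0^\tau\|DT_t^nf_n\|^2_{L^2(\nu_n)}dt$ converges to $\int_0^\tau\|DT_tf\|^2_{L^2(\nu)}dt$. Convergence for each $t$, together with convergence of these norms, gives
\[
(DT_t^nf_n)_{t<\tau}\leadsto(DT_tf)_{t<\tau}\quad\text{as functions with values in }L^2((0,\tau);H). \tag{3.2}
\]
The semigroups and the maps in (3.2) are contractions. So we may replace $f_n$ by the extension of $f$ by zero, and approximate $f$ by functions with finite-dimensional range. This extends their convergence to Hilbert space valued functions.

Now $g\leadsto g|_\Gamma$. Apply (3.2) $k$ times, with the time increments as variables. We get $\widetilde K_k^ng\leadsto\widetilde K_kg$ with values in $L^2(\Delta_k;H^{\otimes k})$. Applying the contractions $T^n_{t_1}$ and using dominated convergence, we obtain $K_k^ng\leadsto K_kg$. Both assertions follow.\epf

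\st{Hypothesis 3.4} For each $n$, $Y^n=\Phi^n(Y_0^n,W)$ for a measurable map $\Phi^n$. Moreover, for every $\tau>0$ and every $l$ in some subset of $E^*$ separating the points of $E$, there are functions $M_n$ with $\sup_n\|M_n\|_{L^2(\nu_n\otimes\mathbf W)}<\infty$ such that, for each $h\in L^2([0,\tau];H)$,
\[
\Big|\Big\la l,\Phi^n_\tau\Big(z,W+\int_0^{\cdot\wedge\tau}h_s\,ds\Big)-\Phi^n_\tau(z,W)\Big\ra\Big|\le M_n(z,W)\,\|h\|_{L^2}\qquad\nu_n\otimes\mathbf W\text{-a.e.}
\]

\st{Theorem 3.5} Under Hypotheses 2.1 and 3.4, the reflection problem on $\Gamma$ is strongly well posed. For each $\tau$, $\Phi^n_\tau\to\Phi_\tau$ in $E$, in $\nu\otimes\mathbf W$-measure.

\pf Let $g$ be a $C_b^1$ function of finitely many of the functionals in Hypothesis 3.4. Such functions are dense in $L^2(\mu)$. Put $F=g(\Phi^n_\tau)$, and write $F^h$ for $F$ evaluated at the shifted noise. Then $|F^h-F|\le M\|h\|_{L^2}$, where $\int M^2\,d(\nu_n\otimes\mathbf W)\le C_g$ uniformly in $n$. We claim that
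\[
\sum_kk\,a_k^n(g)\le C_g. \tag{3.3}
\]

Take an orthonormal basis $(h_i)$ of $L^2([0,\tau];H)$. Expand $F=\sum_\alpha F_\alpha(z)\mathsf H_\alpha(W)$ in the corresponding normalized products of Hermite polynomials. Let $h$ be a finite combination of the $h_i$. The quotients $(F^{\varepsilon h}-F)/\varepsilon$ are bounded in $L^2$, and by the Cameron--Martin formula their Hermite coefficients converge as $\varepsilon\to0$. So they converge weakly to a limit $\nabla_hF$. This limit is linear in $h$, and the $\alpha$th coefficient of $\nabla_{h_i}F$ is $\sqrt{\alpha_i+1}\,F_{\alpha+1_i}$.

The bound $|\nabla_hF|\le M\|h\|_{L^2}$ is preserved under weak limits. Using it for all rational combinations $h$, we get $\sum_i|\nabla_{h_i}F|^2\le M^2$ a.e. Integration gives $\sum_\alpha|\alpha|\,\|F_\alpha\|_{L^2(\nu_n)}^2\le C_g$. By Lemma 3.2 applied to $Y^n$, this is (3.3).

The same lemma gives $\sum_ka_k^n(g)=\|g\|_{L^2(\nu_n)}^2$. So Lemma 3.3 and (3.3) yield
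\[
\sum_{k\le m}a_k(g)=\lim_n\sum_{k\le m}a_k^n(g)\ge\|g\|_{L^2(\nu)}^2-\frac{C_g}{m}.
\]
Let $m\to\infty$. Since $(\sum_ka_k)^{1/2}$ is a seminorm dominated by the norm of $L^2(\nu)$, condition (a) of Lemma 3.2 follows by density. This proves strong well-posedness.

Lemma 3.3 and (3.3) also give $g(\Phi^n_\tau)\to g(\Phi_\tau)$ in $L^2(\nu\otimes\mathbf W)$. The norms of both functions are at most $\|g\|_{L^2(\mu)}$, so this convergence extends to all $g\in L^2(\mu)$. Applied to bounded continuous $g$, it implies convergence in measure.\epf

\section{Examples}

We first collect what the finite and infinite volume problems have in common. Let $\cO$ be a bounded rectangle or $\R^2$, and let $H=L^2(\cO)$. Let $A=1-\Delta$, with Neumann conditions on the rectangle, and $\mu_0=N(0,A^{-1})$. Let $P$ be a polynomial of degree $2N\ge2$ with positive leading coefficient. Write $\la x\ra=(1+|x|^2)^{1/2}$.

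By a \emph{cell} $Q$ we mean the rectangle itself in finite volume, and a unit square with centre in $\mathbb Z^2$ in infinite volume. Its centre is denoted by $x_Q$. Fix a smooth radial probability density supported in the unit ball. For $i\ge1$, let $y_i$ be the corresponding mollification of a distribution $y$ at scale $2^{-i}$. On the rectangle we first extend $y$ by even reflection. Wick powers of $y_i(x)$ are taken with respect to its variance under $\mu_0$, which is at most $Ci$.

Call $y$ \emph{admissible} if $\wick{P'(y_i)}$ converges in $H^1(Q)^*$ for each cell $Q$, and the limit $B(y)=\wick{P'(y)}$ satisfies
\[
\|B(y)\|^2:=\sum_Q\la x_Q\ra^{-3}\|B(y)\|_{H^1(Q)^*}^2<\infty.
\]
Call a continuous path $Y$ in $E$ admissible if $Y_t$ is admissible for a.e.\ $t$ and $\|B(Y_t)\|^2$ is locally integrable in $t$.

The spaces $E$ and the $P(\phi)_2$ measures $\mu$ are specified in Sections 4.1 and 4.2. Besides Hypothesis 2.1 we use two properties of $\mu$. The first is
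\[
\beta_l(y)=-\la Al,y\ra-\la l,B(y)\ra,\qquad l\in H_0, \tag{4.1}
\]
which makes (2.3) the precise form of (1.1). The second is that, for some $C,p_0<\infty$,
\[
\int F\,d\mu\le C\|F\|_{L^{p_0}(\mu_0)} \tag{4.2}
\]
for all $F\ge0$ that depend only on the field within distance $1$ of a single cell.

The next lemma is proved in the Appendix. It is important that $\Lambda$ is evaluated at only one of the two fields.

\st{Lemma 4.1} Almost every $y$ is admissible, and $\int\|B\|^2d\mu<\infty$. For $\kappa,\varepsilon>0$ there is a Borel function $\Lambda:E\to[0,\infty]$, with $\int e^{c\Lambda}d\mu<\infty$ for all $c$, that has the following property. Let $y,y'$ be admissible, let $\Lambda(y)<\infty$, and suppose that $w=y'-y\in H^1_{\rm loc}(\overline\cO)$. Then for every cell $Q$ and every smooth $\theta>0$ with $|\nabla\theta|\le\kappa\theta$,
\[
\la B(y')-B(y),\theta w\ra_Q\ge-\frac12\int_Q\theta|\nabla w|^2-\int_Q\big(\Lambda(y)+\varepsilon\log\la x\ra\big)\theta w^2. \tag{4.3}
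\]

\st{Lemma 4.2} Let $\kappa,\varepsilon,\Lambda$ be as above. Let $Y,Y'$ be admissible paths with $\int_0^\tau\Lambda(Y_s)\,ds<\infty$. Suppose that $w=Y'-Y$ satisfies
\[
w_t=-\frac12\int_0^t\big(Aw_s+B(Y'_s)-B(Y_s)\big)\,ds+\zeta_t
\]
when tested against $H_0$, where $\zeta$ is continuous and of bounded variation in $H$, with $\zeta_0=0$. Let $\theta_t(x)>0$ be smooth, with $|\nabla\theta|\le\kappa\theta$ and $\theta+|\partial_t\theta|\le Ce^{-c|x|}$ for some $c>0$. Then $\int\theta_tw_t^2$ is bounded on $[0,\tau]$, and
\[
\int\theta_tw_t^2\le\int_0^t\!\!\int\Big(\partial_s\theta_s+\big(\Lambda(Y_s)+\kappa^2+\varepsilon\log\la x\ra\big)\theta_s\Big)w_s^2\,dx\,ds+2\int_0^t\la\theta_sw_s,d\zeta_s\ra. \tag{4.4}
\]

\pf Put $f=B(Y')-B(Y)$, and work in spaces with a weight $e^{-a\la x\ra}$, where $a>0$ is arbitrary. Then $f\in L^2(0,\tau;H^{-1})$. Mollification commutes with $A$. For the mollified $w,f,\zeta$, the chain rule gives
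\[
d\int\theta w^2=\Big(\int(\partial_t\theta-\theta)w^2-\int\nabla w\cdot\nabla(\theta w)-\la f,\theta w\ra\Big)dt+2\la\theta w,d\zeta\ra.
\]
The mollifications of $f$ converge in $L^2(0,\tau;H^{-1})$, and those of $\zeta$ converge in variation. Apply the identity with $\theta=e^{-a\la x\ra}$ to the difference of two mollifications. By Young's and Gronwall's inequalities, the mollifications of $w$ are Cauchy in $C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$. Thus $w$ lies in this space for every $a$, and the identity holds for $w$ itself. Now use
\[
-\int\nabla w\cdot\nabla(\theta w)\le-\frac12\int\theta|\nabla w|^2+\frac{\kappa^2}2\int\theta w^2
\]
and sum (4.3) over the cells.\epf

\st{Definition 4.3} Suppose that $\Gamma$ has an interior point. Given $z\in\Gamma$ and one path of $W$, a \emph{pathwise solution} is a pair $(X,\eta)$ satisfying (2.3), with $\beta$ given by (4.1), and (2.4). Here $X$ is an admissible $\Gamma$-valued path with $X_0=z$, and $\eta$ is continuous and locally of bounded variation in $E^*$.

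\subsection{The reflected stochastic quantization equation in finite volume}

Let $\cO$ be a rectangle and $\{e_j\}$ the eigenbasis of $A$, with eigenvalues $\alpha_j$ in increasing order. Let $E=H^{-s}$, $s>0$, in the Sobolev scale of $A$. Let $\mu$ be the probability measure proportional to $\exp(-\int_\cO\wick{P(y)}\,dx)\mu_0$. Its density lies in every $L^p(\mu_0)$, $p<\infty$, and Hypothesis 2.1 and (4.1) hold; see [RZZ15, Section 4.1]. In particular, (4.2) holds with $p_0=2$.

\st{Theorem 4.1.1} For every closed convex set $\Gamma\subset H^{-s}$ with $\mu(\Gamma)>0$, the problem (1.1) is strongly well posed. The penalized solutions converge to its solution as in Theorem 3.5.

\pf We verify Hypothesis 3.4. Take $\kappa=\varepsilon=1$ in Lemma 4.1. The process $Y=Y^n$ is stationary and $\nu_n\le\mu$. So almost surely $Y$ is admissible and $\int_0^\tau\Lambda(Y_s)\,ds<\infty$.

Let $Y'$ be any admissible path with $Y'_0=Y_0$ that solves (3.1) with $W$ replaced by $W+\int_0^\cdot h_s\,ds$. Lemma 4.2 applies with $\theta=1$ and
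\[
\dot\zeta=h-\tfrac12\big(DU_n(Y')-DU_n(Y)\big).
\]
By convexity, $\la w,DU_n(Y')-DU_n(Y)\ra\ge0$. Hence
\[
|w_t|^2\le\int_0^t(\Lambda(Y_s)+C)|w_s|^2\,ds+2\int_0^t|w_s||h_s|\,ds,
\]
where $C$ does not depend on $n$. Gronwall's inequality gives
\[
\sup_{t\le\tau}|w_t|\le M_n\|h\|_{L^2},\qquad M_n:=\sqrt\tau\exp\Big(\frac12\int_0^\tau(\Lambda(Y_s)+C)\,ds\Big). \tag{4.5}
\]

First let $h=0$. As in the Yamada--Watanabe argument, take two copies of $Y$ that are conditionally independent given $(Y_0,W)$. They coincide by (4.5), so $Y=\Phi^n(Y_0,W)$.

For general $h$, the Cameron--Martin theorem shows that $Y'=\Phi^n(Y_0,W+\int_0^{\cdot\wedge\tau}h_s\,ds)$ is almost surely a path of the kind considered above. So (4.5) applies to it. By Jensen's inequality and stationarity,
\[
\int M_n^2\,d(\nu_n\otimes\mathbf W)\le\tau\int e^{\tau(\Lambda+C)}\,d\mu<\infty
\]
uniformly in $n$. Theorem 3.5 completes the proof.\epf

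\st{Remark} The theorem applies, for instance, to
\[
\Gamma=\{z:\ \la e_k,z\ra^2\le3\alpha_k^{-1}\log(k+1)\text{ for all }k\}.
\]
This set is compact in $E$, so it has no interior point. It has positive measure because $\sum_k(k+1)^{-3/2}<\infty$. The total $\mu_0$-area of its faces is comparable to $\sum_k\alpha_k^{1/2}(k+1)^{-3/2}$, which is infinite since $\alpha_k\asymp k$.

\st{Theorem 4.1.2} Suppose in addition that $\Gamma$ has an interior point. Then for $\nu\otimes\mathbf W$-a.e.\ $(z,W)$ there is exactly one pathwise solution, and its first component is $\Phi(z,W)$.

\pf By Theorem 2.3, Lemma 2.4 and stationarity, $X=\Phi(z,W)$ gives a pathwise solution $(X,\eta)$ for which $\Lambda(X_s)$ is locally integrable. Let $(X',\eta')$ be another pathwise solution. Apply (4.4) with $\theta=1$, $w=X'-X$ and $\zeta=\eta'-\eta$. The last term is nonpositive by (2.4), so $w=0$ by Gronwall's inequality. Then (2.3) gives $\eta'=\eta$.\epf

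\subsection{The reflected stochastic quantization equation in infinite volume}

Let $\cO=\R^2$ and let $\{e_j\}$ be the Hermite functions. Let $E=\mathcal S_{-m}$ be the dual of the completion of the Schwartz space in the norm $(\sum_{|\alpha|\le m}\int\la x\ra^{2m}|\partial^\alpha l|^2)^{1/2}$. Let $\mu$ be an infinite volume $P(\phi)_2$ measure as in [RZZ15, Section 4.2]. For $m\ge1$ large enough, the facts recorded there give Hypothesis 2.1 and (4.1). So Theorem 2.3 and Proposition 2.6 apply to every closed convex $\Gamma$ with $\mu(\Gamma)>0$.

In the next two theorems we assume (4.2). This is the local $L^p$ estimate of constructive field theory. For the usual infinite volume limits it is obtained by combining the chessboard estimate [FS77] with the checkerboard estimate [GRS75]; we do not reprove it.

\st{Theorem 4.2.1} Let $\Gamma$ be closed and convex with $\mu(\Gamma)>0$. Suppose that membership of $y$ in $\Gamma$ depends only on the restriction of $y$ to a fixed open ball. Then (1.1) is strongly well posed, and the penalized solutions converge as in Theorem 3.5.

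\pf The set $\Gamma$ is invariant under adding test functions supported outside the ball. So each $l_i$ in the definition of $U_n$ vanishes outside the ball.

Choose a smooth $\omega\ge0$ that vanishes on the ball, with $|\nabla\omega|\le1$ and $\omega(x)\ge|x|-C$. Put $\theta_t=e^{-(1+t)\omega}$, and take $\kappa=1+\tau$ and $\varepsilon=1$. Then
\[
\theta\le1,\qquad\theta\,DU_n=DU_n,\qquad\partial_t\theta+\theta\log\la x\ra\le C\theta.
\]
Repeat the proof of Theorem 4.1.1 with this weight. The penalty term again has the favourable sign, and we get (4.5) with $(\int\theta_tw_t^2)^{1/2}$ in place of $|w_t|$. For $l\in C_c^\infty(\R^2)$ we have $|\la l,w_\tau\ra|\le C_l(\int\theta_\tau w_\tau^2)^{1/2}$. So Hypothesis 3.4 holds, and Theorem 3.5 applies.\epf

For a nonlocal set the reflection need not be monotone in a weighted norm. We therefore first show that the difference of two solutions decays at infinity. We then use an unweighted argument of Yudovich type.

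\st{Theorem 4.2.2} Let $\Gamma\subset\mathcal S_{-m}$ be closed and convex, with an interior point and $\mu(\Gamma)>0$. Then (1.1) is strongly well posed. For $\nu\otimes\mathbf W$-a.e.\ $(z,W)$ there is exactly one pathwise solution, and its first component is $\Phi(z,W)$.

\pf Fix $\tau\in\mathbb N$, and take $\kappa=3$ and $\varepsilon=1/(2\tau)$. Under $\PP_\nu$, the pair $(X,\eta)$ of Theorem 2.3 is almost surely a pathwise solution, and $\ell:=\int_0^\tau(\Lambda(X_s)+9)\,ds<\infty$. Let $(X',\eta')$ be another pathwise solution with the same data. Put $w=X'-X$ and $\zeta=\eta'-\eta$. Since $m\ge1$, the function $\la x\ra\zeta$ has finite variation $V$ in $L^2(\R^2)$ on $[0,\tau]$.

Apply (4.4) with $\theta_t=\la x\ra^{2-\varepsilon t}e^{-\la x\ra/R}$, where $R\ge1$. The term $\partial_s\theta_s$ cancels the logarithm. Put $S=\sup_{t\le\tau}(\int\theta_tw_t^2)^{1/2}$. Gronwall's inequality gives $S^2\le2VSe^\ell$. Letting $R\to\infty$, we find
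\[
\sup_{t\le\tau}\int\la x\ra w_t^2\le M:=4V^2e^{2\ell}.
\]

Next apply (4.4) with $\theta=e^{-\la x\ra/R}$ and let $R\to\infty$, which this bound permits. In the limit the last term is nonpositive by (2.4). For $r\ge1$ we have $\log\la x\ra\le\log r+\la x\ra/r$. Therefore
\[
|w_t|^2\le\int_0^t\big(\Lambda(X_s)+9+\varepsilon\log r\big)|w_s|^2\,ds+\frac Mr.
\]
It follows that $|w_t|^2\le Me^\ell r^{-1/2}$ for $t\le\tau$. Letting $r\to\infty$ gives $w=0$, and then $\eta'=\eta$.

In particular, two copies of $X$ that are conditionally independent given $(X_0,W)$ coincide. So condition (b) of Lemma 3.2 holds.\epf

\subsection{Log-concave examples}

Let $E=H$, and let $A\ge\delta>0$ be a self-adjoint operator with trace class inverse. Let $\mu=\varphi^2\mu_0$ be a probability measure, where $\mu_0=N(0,(2A)^{-1})$. Assume that $\varphi>0$ is Fr\'echet differentiable, that $\log\varphi$ is concave, and that $|D\varphi|\in L^2(\mu_0)$. By [RZZ15, Section 4.3], Hypothesis 2.1 holds for an eigenbasis of $A$, with $\beta_l(z)=-2\la Al,z\ra+2\la l,D\log\varphi(z)\ra$. The case $\varphi=1$ is the Ornstein--Uhlenbeck process. The next theorem gives the strong solution of [RZZ15, Theorem 4.3.5] without any regularity of $\Gamma$.

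\st{Theorem 4.3.1} In this setting the conclusions of Theorem 3.5 hold for every closed convex $\Gamma\subset H$ with $\mu(\Gamma)>0$.

\pf Take $Y,Y'$ as in the proof of Theorem 4.1.1, where a path is now called admissible if $|D\log\varphi|^2$ is locally integrable along it. Put $b=D\log\varphi-\frac12DU_n$. Then $\dot w=-Aw+b(Y')-b(Y)+h$, with forcing in $L^2(0,\tau;H)$. Since $b$ is the gradient of a concave function, $\frac d{dt}|w|^2\le2|w||h|$. So (4.5) holds with $M_n=\sqrt\tau$, and Hypothesis 3.4 follows as before.\epf

\section{Appendix}

We prove Lemma 4.1. Constants do not depend on the cell. Put $\alpha=1/(2N^2)$, $r=1+1/(2N)$ and $p=2N+1$, so that $r$ and $p$ are conjugate exponents. For a function $R$ on a cell $Q$ define
\[
\|R\|_Q:=\|(1-\Delta)^{-\alpha/2}(I_QR)\|_{L^p(\R^2)}.
\]

\emph{Step 1: a deterministic estimate.} Extension from $Q$ to $\R^2$, duality and interpolation give
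\[
\Big|\int_QRg\Big|\le C\|R\|_Q\,\|g\|_{L^r(Q)}^{1-\alpha}\|g\|_{W^{1,r}(Q)}^\alpha. \tag{A.1}
\]
In particular, $\|R\|_{H^1(Q)^*}\le C\|R\|_Q$.

Let $2\le k\le2N-1$, $v\in H^1(Q)$ and $S=\|v\|_{H^1(Q)}^2+\|v\|_{L^{2N}(Q)}^{2N}$. Since $kr\le2N$, we have $\|v^k\|_{L^r}\le CS^{k/(2N)}$. Since $r<2$, Sobolev's embedding gives $\|v^k\|_{W^{1,r}}\le CS^{k/2}$. It follows that $\|v^k\|_{L^r}^{1-\alpha}\|v^k\|_{W^{1,r}}^\alpha\le CS$. Indeed, for $S\le1$ the second bound suffices, and for $S\ge1$ we use $k/(2N)+\alpha k/2\le1$. If $|\nabla\theta|\le\kappa\theta$, then $\max_Q\theta\le C_\kappa\min_Q\theta$. So (A.1) yields
\[
\Big|\int_QR\,\theta v^k\Big|\le C_\kappa\|R\|_Q\int_Q\theta\big(|\nabla v|^2+v^2+v^{2N}\big). \tag{A.2}
\]

\emph{Step 2: convergence of Wick powers.} This step is standard under $\mu_0$ (cf.\ [RZZ17, Lemma 3.1]), but we need the growth of the moments. Let $G$ be the kernel of $A^{-1}$. On the rectangle it is a sum of reflected copies of the kernel on $\R^2$. Let $G_{i,i'}$ be the covariance kernel of $y_i$ and $y_{i'}$ under $\mu_0$.

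The kernel $G$ lies locally in $W^{1,1}$ and in every $L^a$, $a<\infty$. By interpolation, $\|G_{i,i'}-G\|_{L^a(Q\times Q)}\le C_a2^{-\delta_a\min(i,i')}$ with $\delta_a>0$. For $1\le j\le2N-1$ put $d_i^j=\wick{y_{i+1}^j}-\wick{y_i^j}$. H\"older's inequality gives, for each $b>1$ and some $\delta=\delta(b)>0$,
\[
\begin{aligned}
\int\Big(\int_Qd_i^jf\Big)^2d\mu_0&=j!\iint_{Q\times Q}f(x)f(x')\big(G_{i+1,i+1}^j-2G_{i,i+1}^j+G_{i,i}^j\big)\,dx\,dx'\\
&\le C2^{-2\delta i}\|f\|_{L^b(Q)}^2.
\end{aligned}
\]
Take for $f$ the kernel of $(1-\Delta)^{-\alpha/2}$ centred at $x$, and fix $b<2/(2-\alpha)$. Then $\|f\|_{L^b(Q)}\le Ce^{-c\,{\rm dist}(x,Q)}$. Put
\[
\Xi_i^Q(y):=\sum_{i'\ge i}\ \sum_{j=1}^{2N-1}\|d_{i'}^j\|_Q.
\]
Hypercontractivity and Minkowski's inequality give $\|\Xi_i^Q\|_{L^q(\mu_0)}\le Cq^N2^{-\delta i}$ for $q\ge p$. By (4.2),
\[
\|\Xi_i^Q\|_{L^q(\mu)}\le Cq^N2^{-\delta i},\qquad q\ge p. \tag{A.3}
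\]
By (4.2) again, $\|\wick{P'(y_1)}\|_{L^2(Q)}$ is bounded in $L^2(\mu)$. Together with (A.3), this proves the first sentence of the lemma.

For $\varepsilon_*>0$, let $i_Q(y)$ be the least $i\ge1$ with $\Xi_i^Q(y)\le\varepsilon_*$. Apply Markov's inequality and (A.3) with $q=c\,2^{\delta i/N}$, where $c$ is small. We obtain
\[
\mu(i_Q>i)\le C\exp(-c\,2^{\delta i/N}). \tag{A.4}
\]

\emph{Step 3: the inequality on one cell.} Let $p_i(x,\cdot)$ be the polynomial $P'$, Wick ordered with the variance of $y_i(x)$. This variance is at most $Ci$, so Young's inequality gives $\partial_sp_i(x,s)\ge cs^{2N-2}-Ci^{N-1}$. Hence, for some $c_1>0$,
\[
\big(p_i(y_i+v)-p_i(y_i)\big)v\ge c_1v^{2N}-Ci^{N-1}v^2. \tag{A.5}
\]
By Taylor's formula, the left side equals $\sum_{k=2}^{2N}\wick{P^{(k)}(y_i)}\,v^k/(k-1)!$. When $i$ is replaced by $i'\ge i$, the coefficient of $v^{2N}$ does not change. The other coefficients change by at most $C\Xi_i^Q(y)$ in the norm $\|\cdot\|_Q$.

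Take $i=i_Q(y)$. By (A.2), we can fix $\varepsilon_*$, independently of $Q$, $y$ and $v$, so that these changes contribute at most
\[
\min(c_1,\tfrac12)\int_Q\theta\big(|\nabla v|^2+v^2+v^{2N}\big)
\]
to the integral against $\theta$. Together with (A.5) this gives, for all $i'\ge i_Q(y)$ and all $v\in H^1(Q)$,
\[
\int_Q\big(p_{i'}(y_{i'}+v)-p_{i'}(y_{i'})\big)\theta v\ge-\frac12\int_Q\theta|\nabla v|^2-\lambda_Q(y)\int_Q\theta v^2,\qquad\lambda_Q:=C\,i_Q^{N-1}.
\]
We set $\lambda_Q=\infty$ where $i_Q=\infty$. Now take $v=y'_{i'}-y_{i'}$, which converges to $w$ in $H^1(Q)$ as $i'\to\infty$. Since $y$ and $y'$ are admissible, the left side converges to $\la B(y')-B(y),\theta w\ra_Q$.

\emph{Step 4: all cells together.} By Step 3, (4.3) holds with
\[
\Lambda:=\sup_Q\Big(\lambda_Q-\varepsilon\inf_{x\in Q}\log\la x\ra\Big)^+.
\]
By (A.4), $\sup_Q\int e^{c\lambda_Q}d\mu<\infty$ for every $c$. Therefore
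\[
\int e^{c\Lambda}\,d\mu\le1+C_c\sum_Q\la x_Q\ra^{-c\varepsilon}.
\]
This is finite for $c>2/\varepsilon$, and hence $e^{c\Lambda}$ is integrable for all $c$.\epf

\end{document}
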